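\documentclass[10pt]{amsart}

\usepackage{hyperref}
\usepackage{amssymb,amsmath,amsthm,enumerate,tikz}

\newcommand{\alg}{\mathbf}
\newcommand{\class}{\mathsf}
\newcommand{\set}[2]{\{ #1 \mid #2 \}}
\newcommand{\pair}[2]{\langle #1, #2 \rangle}
\newcommand{\triple}[3]{\langle #1, #2, #3 \rangle}
\newcommand{\assign}{\mathrel{:=}}
\newcommand{\bs}{\backslash}
\newcommand{\down}{{\downarrow}}
\newcommand{\zero}{\mathsf{0}}
\newcommand{\one}{\mathsf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\K}{\class{K}}
\newcommand{\Kpp}{\class{K}_{\mathrm{pp}}}
\newcommand{\Kip}{\class{K}_{\mathrm{ip}}}
\newcommand{\RL}{\class{RL}}
\newcommand{\CRL}{\class{CRL}}
\newcommand{\Pre}{\class{Pre}}
\newcommand{\ISP}{\mathbb{ISP}}
\newcommand{\Var}{\mathbb{V}}
\newcommand{\Nfive}{\alg{N}_{5}}
\newcommand{\Mthree}{\alg{M}_{3}}
\newcommand{\Mfour}{\alg{M}_{4}}
\newcommand{\Mtt}{\alg{M}_{3,3}}
\newcommand{\Lrho}{\alg{L}[\overline{\rho}]}
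\DeclareMathOperator{\Sub}{Sub}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\title[Pointed lattice subreducts beyond the join prime case]{Pointed lattice subreducts of residuated lattices beyond the join prime case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  P\v{r}enosil described the pointed lattice subreducts of semi-$\K$ residuated lattices (RLs) and commutative residuated lattices (CRLs) for positive universal classes $\K$ in which meets with $\one$ distribute over joins. He asked whether every lattice with a join irreducible constant $\one$ embeds into a RL or a CRL. We find a necessary and sufficient condition on $\K$ for his description to hold, and we show that within a variety of lattices his question has a positive answer if and only if the variety is contained in the one generated by $\Mthree$. We then show that RLs and CRLs have different pointed lattice subreducts, and that it is undecidable whether a finite pointed lattice embeds into a RL, or into a CRL. Neither class of subreducts is therefore finitely axiomatizable, and both have an undecidable quasi-equational theory.
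\end{abstract}

\maketitle

  A pointed lattice is a lattice with a constant $\one$. This paper asks which pointed lattices can be embedded into a residuated lattice (RL), or into a commutative one (CRL), so that $\one$ becomes the multiplicative unit. Given a class $\class{C}$ of RLs, we write $\Sub \class{C}$ for the class of its pointed lattice subreducts, i.e.\ of pointed lattices which embed in this way into a member of $\class{C}$.

  To our knowledge, the strongest results on this problem are those of P\v{r}enosil~\cite{P}. Let $\K$ be a positive universal class of pointed lattices, and let $\Kpp$ and $\Kip$ consist of its \emph{prime-pointed} and \emph{irreducible-pointed} members, where $\one$ is respectively join prime and join irreducible. The main theorem of~\cite{P} (Theorem~3.20) says that if $\K$ satisfies
\begin{equation} \label{eq: delta}
  \one \wedge (x \vee y) \approx (\one \wedge x) \vee (\one \wedge y), \tag{$\delta$}
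\end{equation}
  then the subreducts of semi-$\K$ RLs and those of semi-$\K$ CRLs both form the class $\ISP(\Kpp) = \ISP(\Kip)$. This hypothesis excludes the most basic case, that of all RLs and all CRLs. There it was left open whether every irreducible-pointed lattice is a subreduct. A positive answer would have identified both classes of subreducts with the quasivariety of \emph{semi-irreducible-pointed} lattices, the one generated by irreducible-pointed lattices.

  Once (\ref{eq: delta}) is dropped, $\ISP(\Kpp)$ and $\ISP(\Kip)$ are two different candidates for the class of subreducts. We determine exactly when the first one is correct (Theorem~\ref{thm: prime}). This happens if and only if $\K$ satisfies the quasi-equation
\begin{equation} \label{eq: pi}
  x \vee y \geq \one \implies (\one \wedge x) \vee (\one \wedge y) \approx \one, \tag{$\pi$}
\end{equation}
  which is strictly weaker than (\ref{eq: delta}), even for varieties. For the second candidate we give an exact answer when $\K$ consists of the pointed expansions of a variety of lattices (Theorem~\ref{thm: irreducible}). It is correct if and only if that variety is contained in the one generated by the diamond $\Mthree$. In particular, the question of~\cite{P} has a negative answer, and there is a counterexample with seven elements (Corollary~\ref{cor: seven}). The coincidence between the commutative and the general case fails too: some finite pointed lattice embeds into a RL but into no CRL (Theorem~\ref{thm: commutative}).

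  One might still hope to repair the description by some further lattice-theoretic condition. Our main result (Theorem~\ref{thm: undecidable}) shows that no effectively checkable condition will do: \emph{it is undecidable whether a finite irreducible-pointed lattice embeds into a RL, and likewise for CRLs}. In fact, this holds for every class of RLs which contains the finite simple CRLs. Hence the two quasivarieties of subreducts are not finitely axiomatizable, even relative to semi-irreducible-pointed lattices, and the quasi-equational theories of RLs and CRLs are undecidable already in the signature $\{ \wedge, \vee, \one \}$ (Corollary~\ref{cor: undecidable}). The known undecidability proofs for these theories, such as those of~\cite{LMSS,GSJ}, use multiplication in the quasi-equations. In the signature $\{ \wedge, \vee \}$ both theories reduce to the decidable quasi-equational theory of lattices.

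  Section~\ref{sec: prelim} fixes terminology and states the results of~\cite{P} that we use. Sections~\ref{sec: prime} and~\ref{sec: irreducible} deal with the two candidate descriptions. Section~\ref{sec: compatible} shows how to express bounds on products by the order of a finite pointed lattice, and uses this to separate RLs from CRLs. Section~\ref{sec: undecidable} applies the same tool to prove undecidability. The last two sections do not depend on Sections~\ref{sec: prime} and~\ref{sec: irreducible}.

\section{Pointed lattices and residuated lattices}
\label{sec: prelim}

  A \emph{residuated lattice} is a lattice equipped with a monoid structure $\langle \cdot, \one \rangle$ and with operations $\bs$ and $/$ such that $xy \leq z$, $y \leq x \bs z$, and $x \leq z / y$ are equivalent. It is \emph{integral} if $\one$ is its top element. We write $\RL$ and $\CRL$ for the varieties of RLs and CRLs. Multiplication in a RL distributes over all existing joins. Conversely, a monoid operation on a complete lattice which distributes over all joins, including the empty one, determines a RL. We shall use two more standard facts, the first being the construction of a nuclear image (see~\cite[Chapter~3]{Glimpse}).

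\begin{fact} \label{fact: nucleus}
  Let $\alg{Q}$ be a complete RL and let $C \subseteq \alg{Q}$ be closed under all meets and under the maps $x \mapsto f \bs x$ and $x \mapsto x / f$ for $f \in \alg{Q}$. Let $\gamma(x)$ be the least element of $C$ above $x$. Then $C$ is a complete RL with the meets of $\alg{Q}$, with join $\gamma(x \vee y)$, product $\gamma(xy)$, and unit $\gamma(\one)$. The map $\gamma\colon \alg{Q} \to C$ preserves products.
\end{fact}

\begin{fact} \label{fact: simple}
  A non-trivial RL with a least element $\zero$ is simple if each $h < \one$ has a power equal to $\zero$.
\end{fact}

\begin{proof}
  A congruence which identifies some $a \nleq b$ identifies $\one$ with $\one \wedge (a \bs b) < \one$, hence with $\zero$. It then identifies each $x = x \cdot \one$ with $x \cdot \zero = \zero$.
\end{proof}

  A \emph{positive universal class} is one axiomatized by universally quantified disjunctions of equations. It is closed under subalgebras and homomorphic images. Throughout, $\K$ denotes a positive universal class of pointed lattices. The \emph{negative cone} $\alg{L}_{-}$ of a pointed lattice $\alg{L}$ is the downset $\down \one$.

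\begin{definition}
  Let $\alg{L}$ be a pointed lattice in which $\one$ is not the least element. It is \emph{irreducible-pointed} if $x \vee y = \one$ implies $x = \one$ or $y = \one$, and \emph{prime-pointed} if $x \vee y \geq \one$ implies $x \geq \one$ or $y \geq \one$.
\end{definition}

  In~\cite{P} a least element also counts as join irreducible and join prime. This does not change $\ISP(\Kpp)$ or $\ISP(\Kip)$ if $\K$ is closed under adding a new least element, as are the classes of integral, conic, linear, and all pointed lattices. For general $\K$ the main theorem of~\cite{P} should be read with the present convention, because a RL whose unit is its least element is trivial (from $\one \leq x \bs \one$ we get $x \leq \one$).

\begin{definition}
  $\RL_{\K}$ and $\CRL_{\K}$ are the classes of RLs and CRLs with a pointed lattice reduct in $\K$. The members of the varieties $\Var(\RL_{\K})$ and $\Var(\CRL_{\K})$ which they generate are called \emph{semi-$\K$}. The variety $\Pre_{\K}$ of \emph{left pre-$\K$} RLs is axiomatized by the equations $\bigvee_{i} (\one \wedge (t_{i} \bs u_{i})) \approx \one$, one for each finite disjunction of inequalities $t_{i} \leq u_{i}$ valid in $\K$.
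\end{definition}

  The following results of~\cite{P} do not depend on (\ref{eq: delta}).

\begin{fact} \label{fact: known}
  For each positive universal class $\K$ of pointed lattices:
\begin{enumerate}[(i)]
\item If $\alg{L} \in \K$, then the lattice of non-empty ideals of $\alg{L}$, pointed by $\down \one$, lies in $\K$. Dually, so does its lattice of non-empty filters under reverse inclusion.
\item A bounded pointed lattice which has a largest element not above $\one$ is the reduct of a simple CRL.
\item Each semi-$\K$ RL is left pre-$\K$.
\item The pointed lattice reduct of each left pre-$\K$ RL lies in $\ISP(\Kip)$.
\end{enumerate}
\end{fact}

  Items (i)--(iii) are Fact~1.14, Lemma~3.2, and Fact~3.25 of~\cite{P}. Item (iv) combines Theorem~3.10, Lemma~3.16, and Theorem~3.26 there. These exhibit the reduct as a subdirect product of members of $\K$ in which $\one$ is not a join of two smaller elements, one factor for each proper meet irreducible multiplicative filter $F$. The preimage of the upset of $\one$ in that factor is $F$, so $\one$ is not its least element.

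\begin{corollary} \label{cor: chain}
  For each positive universal class $\K$ of pointed lattices
\begin{align*}
  \ISP(\Kpp) \subseteq \Sub \Var(\CRL_{\K}) \subseteq \Sub \Var(\RL_{\K}) \subseteq \Sub \Pre_{\K} \subseteq \ISP(\Kip).
\end{align*}
\end{corollary}

\begin{proof}
  Only the first inclusion, essentially~\cite[Theorem~3.3]{P}, needs comment. The filter lattice of a member of $\Kpp$ lies in $\Kpp$ and has a least element. The ideal lattice of this filter lattice is a bounded member of $\K$ with a largest ideal omitting $\one$, so Fact~\ref{fact: known}(ii) applies to it.
\end{proof}

\section{Prime-pointed lattices and subreducts of semi-$\K$ RLs}
\label{sec: prime}

  We first determine when the lower bound in Corollary~\ref{cor: chain} is attained. Observe that an irreducible-pointed lattice is prime-pointed if and only if it satisfies (\ref{eq: pi}).

\begin{lemma} \label{lemma: failure}
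  If (\ref{eq: pi}) fails in $\K$, then it fails in some member of $\CRL_{\K}$.
\end{lemma}

\begin{proof}
  Take $x, y \in \alg{L} \in \K$ with $x \vee y \geq \one$ and $n \assign (\one \wedge x) \vee (\one \wedge y) < \one$. By Zorn's lemma, $n$ lies in an ideal which is maximal among those properly contained in $\down \one$. Passing to the ideal lattice, we may thus assume that $\alg{L}$ has a top element $\top$ and that $\one$ covers some $m \geq n$.

  Suppose first that $\one \leq m \vee x$. Then $m$ and $\one$ have the same meet and the same join with $x$. The four-element Boolean lattice $B \assign \{ m \wedge x, m, x, m \vee x \}$ therefore forms a pentagon together with $\one$. This pentagon lies in $\K$, and (\ref{eq: pi}) fails in it for $m$ and $x$. Let multiplication be meet on $B$ and let $\one$ be the unit. This is a commutative monoid. For $a \in B$ we have $a \cdot b = a \wedge \kappa(b)$, where $\kappa$ fixes $B$ and sends $\one$ to $m \vee x$. Since $\kappa$ preserves joins, we obtain a CRL. The case $\one \leq m \vee y$ is symmetric.

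  Otherwise, (\ref{eq: pi}) fails for $m \vee x$ and $m \vee y$ in the interval $[m, \top] \in \K$, of which $\one$ is an atom. Here we use a well-known multiplication: $m$ is absorbing, $\one$ is the unit, and all other products are $\top$. This is a commutative monoid, and it is residuated. Indeed, for $a \notin \{ m, \one \}$ and $b \neq \top$ the largest $c$ with $ac \leq b$ is $\one$ if $a \leq b$ and $m$ if $a \nleq b$. The remaining cases are trivial.
\end{proof}

\begin{theorem} \label{thm: prime}
  For a positive universal class $\K$ of pointed lattices, the following conditions are equivalent:
\begin{enumerate}[(i)]
\item $\K$ satisfies (\ref{eq: pi}).
\item $\Kip = \Kpp$.
\item $\Sub \Pre_{\K} = \ISP(\Kpp)$.
\item $\Sub \Var(\RL_{\K}) = \ISP(\Kpp)$.
\item $\Sub \Var(\CRL_{\K}) = \ISP(\Kpp)$.
\end{enumerate}
\end{theorem}

\begin{proof}
  We have already observed that (i) $\Rightarrow$ (ii), and (ii) $\Rightarrow$ (iii) $\Rightarrow$ (iv) $\Rightarrow$ (v) by Corollary~\ref{cor: chain}. Finally, the quasi-equation (\ref{eq: pi}) holds in $\ISP(\Kpp)$. Given (v), it thus holds in $\CRL_{\K}$, and by Lemma~\ref{lemma: failure} in $\K$.
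\end{proof}

  The theorem covers classes which~\cite{P} does not. To see this, consider the pointed lattice on the left below. It is the lattice $\overline{\mathsf{L}}_{6}$ of Guti\'{e}rrez Garc\'{\i}a and H\"{o}hle~\cite{GH}, one of their examples where a join prime element violates (\ref{eq: delta}). The lattice on the right will be used in the next section.

\begin{center}
\begin{tikzpicture}[scale=0.95, inner sep=2pt]
  \node (0) at (0,0) {$\zero$};
  \node (m) at (0,0.8) {$m$};
  \node (y) at (-1,0.8) {$y$};
  \node (x) at (-2.4,1) {$x$};
  \node (w) at (-1,1.6) {$m \vee y$};
  \node (s) at (-1,2.4) {$x \vee y$};
  \node (e) at (0.8,1.9) {$\one$};
  \node (t) at (0,3.1) {$\top$};
  \draw (0) -- (x) -- (s) -- (t) -- (e) -- (m) -- (0) -- (y) -- (w) -- (s);
  \draw (m) -- (w);
\end{tikzpicture}
\qquad\qquad
\begin{tikzpicture}[scale=0.95, inner sep=2pt]
  \node (0) at (0,0) {$\zero$};
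  \node (m) at (0,1) {$m$};
  \node (z) at (-0.6,2) {$z$};
  \node (e) at (0.6,2) {$\one$};
  \node (x) at (-1.7,1.55) {$x$};
  \node (y) at (1.7,1.55) {$y$};
  \node (t) at (0,3.1) {$\top$};
  \draw (0) -- (x) -- (t) -- (y) -- (0) -- (m) -- (z) -- (t) -- (e) -- (m);
\end{tikzpicture}
\end{center}

\begin{fact}
  The variety generated by the pointed lattice $\alg{L}$ on the left satisfies (\ref{eq: pi}) but not (\ref{eq: delta}).
\end{fact}

\begin{proof}
  In $\alg{L}$ the equation (\ref{eq: delta}) fails for the pair $\{ x, y \}$ and for no other pair. By J\'{o}nsson's lemma it suffices to verify (\ref{eq: pi}) in the image of a homomorphism $\phi$ defined on a subalgebra of $\alg{L}$, and the only case to consider is $\phi(x) \vee \phi(y) \geq \one$. Then $\phi(m) = \phi(\one)$, so $\phi(x) = \phi(x \wedge (\one \vee y)) = \phi(x \wedge (m \vee y)) = \phi(\zero)$. Thus $\phi(y) \geq \one$, and the conclusion of (\ref{eq: pi}) holds.
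\end{proof}

\section{Irreducible-pointed lattices in varieties of lattices}
\label{sec: irreducible}

  We turn to the upper bound $\ISP(\Kip)$. A single quasi-equation shows that it is usually not attained.

\begin{lemma} \label{lemma: omega}
  Each RL satisfies
\begin{equation} \label{eq: omega}
  x \vee y \approx \one \vee z \implies \one \wedge z \leq (x \wedge z) \vee (y \wedge z). \tag{$\omega$}
\end{equation}
\end{lemma}

\begin{proof}
  Let $m \assign \one \wedge z$. Then $mx \leq x$ and $mx \leq m(\one \vee z) = m \vee mz \leq z$. Likewise $my \leq y \wedge z$. Therefore $m \leq m(x \vee y) \leq (x \wedge z) \vee (y \wedge z)$.
\end{proof}

\begin{corollary} \label{cor: seven}
  The seven-element irreducible-pointed lattice shown above on the right is not a subreduct of any RL.
\end{corollary}

  Let $\Nfive$ be the pentagon $\{ \zero, a, b, c, \top \}$ with $b < c$. Let $\Mthree$ and $\Mfour$ be the lattices of length two with atoms $a, b, c$ and $a, b, c, e$. Let $\Mtt$ consist of two diamonds $\zero < a, b, c < w$ and $a < w, d, e < \top$ glued along the edge $a < w$.

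\begin{lemma} \label{lemma: three}
  For each $\alg{P} \in \{ \Nfive, \Mfour, \Mtt \}$ there is a finite irreducible-pointed lattice which violates (\ref{eq: omega}) and whose lattice reduct lies in $\Var(\alg{P})$.
\end{lemma}

\begin{proof}
  In each case we choose a sublattice $\alg{N}$ of $\alg{P}$ (up to isomorphism), a join irreducible $e \in \alg{P}$, and a join-preserving map $\mu\colon \alg{P} \to \alg{N}$ with $\mu(\zero) = \zero$ and $\mu(e) = \mu(\top) = \top$. Then $\set{\pair{p}{n}}{\mu(p) \leq n}$ is a sublattice of $\alg{P} \times \alg{N}$. The element $\one \assign \pair{e}{\top}$ is join irreducible in it, being its only element with first coordinate $e$.
\begin{itemize}
\item For $\Nfive$, take $\alg{N} \assign \Nfive$ and $e \assign c$, and let $\mu$ swap $a$ and $b$. Put $x \assign \pair{a}{b}$, $y \assign \pair{b}{a}$, $z \assign \pair{a}{c}$.
\item For $\Mfour$, take $\alg{N} \assign \Mthree$ and let $\mu$ fix $a, b, c$. Put $x \assign \pair{a}{a}$, $y \assign \pair{b}{b}$, $z \assign \pair{c}{c}$.
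\item For $\Mtt$, take $\alg{N} \assign \Mthree$, let $\mu$ fix $a, b, c$, and let $\mu(d) \assign a$ and $\mu(w) \assign \top$. Put $x \assign \pair{d}{a}$, $y \assign \pair{b}{b}$, $z \assign \pair{c}{c}$.
\end{itemize}
  In each case $x \vee y = \one \vee z = \pair{\top}{\top}$, while the conclusion of (\ref{eq: omega}) fails in the second coordinate.
\end{proof}

  For $\Mthree$ the outcome is the opposite. The multiplication in the next proof is a variant of Nagata's idealization of a module, which was studied in the setting of RLs in~\cite{PT}. The work lies in finding a suitable module.

\begin{lemma} \label{lemma: diamond}
  Each finite irreducible-pointed lattice $\alg{L}$ with a lattice reduct in $\Var(\Mthree)$ is a subreduct of a finite simple CRL with a lattice reduct in $\Var(\Mthree)$.
\end{lemma}

\begin{proof}
  Let $m$ be the unique lower cover of $\one$. By J\'{o}nsson's lemma, some lattice homomorphism $\phi$ from $\alg{L}$ onto the two-element chain $\alg{2}$ or onto $\Mthree$ separates $m$ from $\one$. Let $\beta(s)$ be the least preimage of $s$. The map $\beta$ is injective and preserves joins, and $\beta(\phi(\one)) = \one$ because this element is below $\one$ but not below $m$. If the image of $\phi$ is $\alg{2}$, then $\one$ is join prime and Fact~\ref{fact: known}(ii) applies. Otherwise $\phi(\one)$ is join irreducible, so we may name the atoms of $\Mthree$ as $\one = \phi(\one)$, $p$, $q$. For $x \assign \beta(p)$ and $y \assign \beta(q)$ we have $\one \leq x \vee y$.

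  \emph{Three operators.} Let $\alg{M}$ be $\alg{L}$ with a new least element $\bot$. As a lattice it embeds into $\alg{L} \times \alg{2}$. Define maps $X, Y, C\colon \alg{M} \to \alg{M}$ as follows. All three fix $\bot$ and send each $u \nleq x \vee y$ to the top element. For $\bot < u \leq x \vee y$ let
\begin{align*}
  X(u) & \assign x \wedge (u \vee y), & Y(u) & \assign y \wedge (u \vee x), & C(u) & \assign x \wedge y.
\end{align*}
  These maps preserve joins, since by modularity $v \mapsto x \wedge v$ is an isomorphism of $[y, x \vee y]$ onto $[x \wedge y, x]$, and symmetrically. For $\bot < u \leq x \vee y$ modularity also gives $X(u) \vee y = u \vee y$ and $Y(u) \vee x = u \vee x$, and it shows that each of $u \vee X(u)$, $u \vee Y(u)$, $X(u) \vee Y(u)$ equals $(u \vee x) \wedge (u \vee y)$. Writing $I$ for the identity map, we get
\begin{gather}
  I \vee X = I \vee Y = X \vee Y, \label{eq: joins} \\
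  XX = X \geq C, \qquad YY = Y \geq C, \qquad XY = YX = C. \label{eq: products}
\end{gather}

  \emph{The scalars.} View $\Mthree$ as the CRL of additive subgroups of the ring $\mathbb{F}_{2} \times \mathbb{F}_{2}$, so that $p^{2} = p$, $q^{2} = q$, $pq = \zero$. Let $\alg{D}$ be the CRL on the chain $-\infty < 0 < 1 < 2$ whose product is addition truncated at $2$. Give $\zero \in \Mthree$ degree $-\infty$, give $\one$ degree $0$, and give the other three elements degree $1$. The pairs $\pair{s}{\deg s}$ and $\pair{s}{2}$ for $s \in \Mthree$ are closed under the joins and products of $\Mthree \times \alg{D}$ and include its unit and its least element. They thus form a CRL $\alg{S}$, whose lattice reduct is isomorphic to $\Mthree \times \alg{2}$. Identify $s \in \Mthree$ with $\pair{s}{\deg s}$ and put $c \assign \pair{\zero}{2}$. Then $\one, p, q, c$ generate $\alg{S}$ under joins, and in $\alg{S}$
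\begin{align*}
  pp & = p \vee c, & qq & = q \vee c, & pq = pc = qc = cc & = c.
\end{align*}
  By (\ref{eq: joins}), sending $\one, p, q, c$ to $I, X, Y, C$ extends to a join-preserving map from $\alg{S}$ to the join-preserving self-maps of $\alg{M}$. By (\ref{eq: products}) it takes products to composites. We write $s \ast u$ for the resulting action of $s \in \alg{S}$ on $u \in \alg{M}$.

  \emph{The CRL.} The set $A \assign \set{\pair{s}{u}}{s \ast \one \leq u}$ is a sublattice of $\alg{S} \times \alg{M}$, so it lies in $\Var(\Mthree)$. Define
\begin{align*}
  \pair{s}{u} \cdot \pair{t}{v} \assign \pair{st}{(s \ast v) \vee (t \ast u)}.
\end{align*}
  This lies in $A$ because $st \ast \one \leq s \ast v$. The product is commutative and associative, distributes over joins, and has $\pair{\zero}{\bot}$ as an absorbing element. By the definition of $A$, it has the unit $\pair{\one}{\one}$. We obtain a finite CRL $\alg{A}$. The elements strictly below its unit have the form $\pair{\zero}{u}$ and square to $\pair{\zero}{\bot}$, so $\alg{A}$ is simple. Finally, $s \ast \one \leq \beta(s)$ for all $s \in \Mthree$, so $\phi(u) \ast \one \leq u$ for all $u \in \alg{L}$. Therefore $u \mapsto \pair{\phi(u)}{u}$ embeds the pointed lattice $\alg{L}$ into $\alg{A}$.
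\end{proof}

\begin{theorem} \label{thm: irreducible}
  Let $\class{V}$ be a variety of lattices and let $\K$ be the variety of all pointed lattices with a lattice reduct in $\class{V}$. The following conditions are equivalent:
\begin{enumerate}[(i)]
\item $\class{V} \subseteq \Var(\Mthree)$.
\item $\Sub \CRL_{\K} = \ISP(\Kip)$.
\item $\Sub \RL_{\K} = \ISP(\Kip)$.
\item Each finite member of $\Kip$ is a subreduct of some RL.
\end{enumerate}
\end{theorem}

\begin{proof}
  Here $\RL_{\K}$ and $\CRL_{\K}$ are themselves varieties.

  (i) $\Rightarrow$ (ii): if $\class{V}$ is distributive, apply Theorem~\ref{thm: prime}. Otherwise $\class{V} = \Var(\Mthree)$, which is locally finite. Each $\alg{L} \in \Kip$ is then a directed union of finite members of $\Kip$, so it embeds into an ultraproduct of them. By Lemma~\ref{lemma: diamond} it lies in $\Sub \CRL_{\K}$. The other inclusion is part of Corollary~\ref{cor: chain}.

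  (ii) $\Rightarrow$ (iii): by Corollary~\ref{cor: chain}. (iii) $\Rightarrow$ (iv): trivial.

  (iv) $\Rightarrow$ (i): by Lemmas~\ref{lemma: omega} and~\ref{lemma: three}, $\class{V}$ omits $\Nfive$, $\Mfour$, and $\Mtt$. In particular it is modular. J\'{o}nsson~\cite{Jonsson} proved that in a variety of modular lattices which omits $\Mtt$ every subdirectly irreducible lattice has length at most two. As $\Mfour \notin \class{V}$, the only possibilities are $\alg{2}$ and $\Mthree$.
\end{proof}

\section{Pointed lattice subreducts of RLs and of CRLs}
\label{sec: compatible}

  The proof of Lemma~\ref{lemma: omega} derived a bound on a product from purely lattice-theoretic relations. We now do this systematically. As in the classical coordinatization of projective geometries, a map is represented by a pair of perspectivities, and multiplication by a negative element has to respect these.

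\begin{definition}
  Let $\alg{L}$ be a finite pointed sublattice of a RL $\alg{A}$. An order-preserving map $\rho\colon \alg{L}_{-} \to \alg{L}$ is \emph{compatible} with $\alg{A}$ if for all $h, k \in \alg{A}_{-}$ and $u, v \in \alg{L}_{-}$
\begin{align*}
  h u k \leq v \implies h \rho(u) k \leq \rho(v).
\end{align*}
\end{definition}

  Taking $u = \one$ and $\{ h, k \} = \{ v, \one \}$, we see that a compatible map satisfies
\begin{equation} \label{eq: bound}
  v \cdot \rho(\one) \leq \rho(v) \quad \text{and} \quad \rho(\one) \cdot v \leq \rho(v) \qquad \text{for all } v \in \alg{L}_{-}.
\end{equation}

\begin{definition}
  Let $\alg{L}$ be a finite pointed lattice with least element $\zero \neq \one$, and let $\overline{\rho} = (\rho_{1}, \dots, \rho_{n})$ be order-preserving maps $\alg{L}_{-} \to \alg{L}$. Then $\Lrho$ is the set of triples $\triple{u}{v}{I}$ with $u \in \alg{L}$, $v \in \alg{L}_{-}$, and $I \subseteq \{ 0, \dots, n \}$ such that
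\begin{align*}
  0 \in I & \implies \one \wedge u \leq v, & i \in I \text{ and } i \geq 1 & \implies \rho_{i}(v) \leq u.
\end{align*}
  It is ordered componentwise and pointed by $\triple{\one}{\zero}{\emptyset}$.
\end{definition}

  This set contains the largest triple and is closed under componentwise meets, so it is a finite pointed lattice. We identify $u \in \alg{L}$ with $\triple{u}{\zero}{\emptyset}$. Then $\alg{L}$ is an ideal of $\Lrho$. In particular, the two have the same negative cone, and $\Lrho$ is irreducible-pointed whenever $\alg{L}$ is.

\begin{lemma} \label{lemma: forcing}
  If $\Lrho$ is a pointed sublattice of a RL $\alg{A}$, then each $\rho_{i}$ is compatible with~$\alg{A}$.
\end{lemma}

\begin{proof}
  Put $\hat{v} \assign \triple{\zero}{v}{\emptyset}$, $r_{0} \assign \triple{\zero}{\zero}{\{ 0 \}}$, and $r_{i} \assign \triple{\rho_{i}(\zero)}{\zero}{\{ i \}}$. For $v \in \alg{L}_{-}$
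\begin{align*}
  v \vee r_{0} & = \triple{v}{v}{\{ 0 \}}, & \hat{v} \vee r_{i} & = \triple{\rho_{i}(v)}{v}{\{ i \}}.
\end{align*}
  Given $h, k \in \alg{A}_{-}$, the map $\lambda(x) \assign hxk$ preserves joins and satisfies $\lambda(x) \leq x$. Suppose that $\lambda(u) \leq v$ for $u, v \in \alg{L}_{-}$. From $\hat{u} \leq u \vee r_{0}$ we get $\lambda(\hat{u}) \leq \hat{u} \wedge (v \vee r_{0}) \leq \hat{v}$. From $\rho_{i}(u) \leq \hat{u} \vee r_{i}$ we then get $\lambda(\rho_{i}(u)) \leq \rho_{i}(u) \wedge (\hat{v} \vee r_{i}) \leq \rho_{i}(v)$.
\end{proof}

  The next lemma says that in the cases of interest $\Lrho$ imposes no further constraint. Its last step is the usual construction of a RL from a residuated frame~\cite{GJ}.

\begin{lemma} \label{lemma: realizing}
  Let $\alg{A}$ be a complete RL which is commutative or integral. Let $\alg{L}$ be a finite pointed sublattice of $\alg{A}$ containing the least element $\zero \neq \one$ of $\alg{A}$, and let $\rho_{1}, \dots, \rho_{n}$ be compatible with $\alg{A}$. Then $\Lrho$ is a subreduct of a RL $\alg{C}$, which is finite if $\alg{A}$ is finite, commutative if $\alg{A}$ is commutative, and simple if each $h < \one$ in $\alg{A}$ has a power equal to $\zero$.
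\end{lemma}

\begin{proof}
  Let $E \assign \{ e, \xi, \eta_{0}, \dots, \eta_{n}, \infty \}$ be the commutative monoid with unit $e$ in which any two elements other than $e$ have product $\infty$. Let $\alg{Q}$ be the complete RL of all functions $E \to \alg{A}$, with the pointwise order and the convolution product $(fg)(\kappa) \assign \bigvee_{\mu \nu = \kappa} f(\mu) g(\nu)$. Write $h\mu$ for the function with value $h$ at $\mu$ and value $\zero$ elsewhere. The map
\begin{align*}
  \iota \triple{u}{v}{I} \assign ue \vee v\xi \vee \bigvee_{i \in I} \one \eta_{i}
\end{align*}
  from $\Lrho$ to $\alg{Q}$ is injective and preserves meets and the unit. We claim that for all $f, g \in \alg{Q}$ and $p, q, r \in \Lrho$
\begin{equation} \label{eq: claim}
  f \iota(p) g \leq \iota(r) ~ \& ~ f \iota(q) g \leq \iota(r) \implies f \iota(p \vee q) g \leq \iota(r).
\end{equation}

  Since products distribute over joins, we may assume that $f = h\mu$ and $g = k\nu$. Let $r = \triple{u}{v}{J}$ and let $I$ be the union of the third components of $p$ and $q$. If $I = \emptyset$, then $\iota(p \vee q) = \iota(p) \vee \iota(q)$ and we are done. If $hk = \zero$, then $hak = \zero$ for all $a \in \alg{A}$, by commutativity or integrality, and again we are done. In the remaining case the premises give $\zero \neq hk \leq \iota(r)(\mu \eta_{i} \nu)$ for each $i \in I \neq \emptyset$. As $\iota(r)(\infty) = \zero$, this forces $\mu = \nu = e$, $I \subseteq J$, and $hk \leq \one$. We may assume that $h, k \leq \one$: in the commutative case, replace $h, k$ by $hk, \one$.

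  Let $u^{*}$ be the largest element of $\alg{L}$ with $h u^{*} k \leq u$, and let $v^{*}$ be the largest element of $\alg{L}_{-}$ with $h v^{*} k \leq v$. Then $r^{*} \assign \triple{u^{*}}{v^{*}}{J}$ belongs to $\Lrho$. Indeed, if $0 \in J$, then $h(\one \wedge u^{*})k \leq \one \wedge u \leq v$, so $\one \wedge u^{*} \leq v^{*}$. If $i \in J$ and $i \geq 1$, then $h \rho_{i}(v^{*}) k \leq \rho_{i}(v) \leq u$ by compatibility, so $\rho_{i}(v^{*}) \leq u^{*}$. The premises of (\ref{eq: claim}) yield $p, q \leq r^{*}$. Hence $f \iota(p \vee q) g \leq f \iota(r^{*}) g \leq \iota(r)$, which proves the claim.

  Now let $C$ consist of all meets of elements $f \bs \iota(r) / g$ with $f, g \in \alg{Q}$ and $r \in \Lrho$. It contains the image of $\iota$ and forms a RL $\alg{C}$ by Fact~\ref{fact: nucleus}. By (\ref{eq: claim}), each element of $C$ above $\iota(p)$ and $\iota(q)$ lies above $\iota(p \vee q)$. Thus $\iota$ is a pointed lattice embedding into $\alg{C}$. Finiteness and commutativity clearly pass from $\alg{A}$ to $\alg{C}$. The elements of $\alg{C}$ strictly below the unit have the form $he$ with $h < \one$, and $\zero e \in C$, so the last assertion follows from Fact~\ref{fact: simple}.
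\end{proof}

\begin{theorem} \label{thm: commutative}
  Some finite irreducible-pointed lattice is a subreduct of a finite RL but not of any CRL.
\end{theorem}

\begin{proof}
  Consider words in three non-commuting letters $x_{1}, x_{2}, x_{3}$, and let $\zero$ be the set of words in which some letter occurs twice. Let $\alg{A}$ consist of the sets of words which contain $\zero$ and are closed under inserting letters at arbitrary positions. Ordered by inclusion and with the product $UV \cup \zero$, it is a finite integral RL. Its unit, the set of all words, is join irreducible, being the only element which contains the empty word. Let $\alg{L}$ be its pointed lattice reduct.

  Let $g_{i} \in \alg{A}$ be the union of $\zero$ with the set of words containing $x_{i}$. For $\{ i, j, l \} = \{ 1, 2, 3 \}$ define order-preserving self-maps of $\alg{L}$ by
\begin{align*}
  \rho_{i}(U) & \assign \zero \cup \set{w_{1} w w_{2}}{w_{1} w_{2} \in U \text{ and } w \in g_{j} \cap g_{l}}, \\
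  \sigma_{i}(U) & \assign \set{w_{1} w_{2}}{w_{1} x_{i} w_{2} \in U}.
\end{align*}
  They are compatible with $\alg{A}$, since inserting a word into, or deleting a letter from, the middle factor of a word in $HUK$ is an insertion into, or a deletion from, the whole word. Let $\overline{\rho}$ list these six maps. By Lemma~\ref{lemma: realizing}, $\Lrho$ is a subreduct of a finite RL. Observe that
\begin{align*}
  \rho_{i}(\one) & = g_{j} \wedge g_{l}, & \sigma_{i}(g_{i}) & = \one, & \sigma_{3}(\zero) & = g_{3}, & \sigma_{2}(g_{3}) & = g_{2} \vee g_{3}.
\end{align*}
  Moreover, each word in $\rho_{i}(g_{i})$ outside $\zero$ is a permutation of the three letters whose middle letter is not $x_{i}$. Hence $\rho_{1}(g_{1}) \wedge \rho_{2}(g_{2}) \wedge \rho_{3}(g_{3}) = \zero$.

  Suppose that $\Lrho$ is a pointed sublattice of a CRL, and compute products there. The six maps are compatible with it by Lemma~\ref{lemma: forcing}. Commutativity and (\ref{eq: bound}) give $g_{1} g_{2} g_{3} \leq g_{i} (g_{j} \wedge g_{l}) \leq \rho_{i}(g_{i})$ for each $i$, so $g_{1} g_{2} g_{3} \leq \zero$. The compatibility of $\sigma_{3}$ turns this into $g_{1} g_{2} \leq g_{3}$, and that of $\sigma_{2}$ into $g_{1} \leq g_{2} \vee g_{3}$. But this is false in $\alg{L}$, as the word $x_{1}$ shows.
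\end{proof}

\section{Undecidability of the class of finite subreducts}
\label{sec: undecidable}

  We reduce the halting problem to the embedding problem in two steps, the first of which is purely combinatorial. From now on a \emph{word} over an alphabet is an element of the free \emph{commutative} monoid on it, $\eps$ is the empty word, and the \emph{support} of a word is the set of letters occurring in it.

\begin{definition}
  A \emph{branching system} consists of a finite alphabet $\Sigma$, a non-empty family $F$ of subsets of $\Sigma$, and a set of \emph{rules} $\pair{x}{Y}$ with $x \in \Sigma \cup \{ \eps \}$ and $\emptyset \neq Y \subseteq \Sigma$, at least one of which has $x = \eps$. A \emph{refutation} of the system is a set $D$ of words over $\Sigma$ such that:
\begin{enumerate}[(i)]
\item $D$ contains each word whose support lies in $F$,
\item $wY \subseteq D$ implies $wx \in D$, for each rule $\pair{x}{Y}$ and each word $w$,
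\item $\eps \notin D$.
\end{enumerate}
  It is \emph{finitary} if for some $n \geq 2$ it is a union of classes of the monoid congruence generated by identifying $x^{n}$ with $x^{n+1}$ for each letter $x$.
\end{definition}

  A \emph{two-counter machine} has finitely many labels, including an initial and a halting one. Each non-halting label $i$ carries an instruction concerning one of the two counters $\kappa \in \{ \kappa_{1}, \kappa_{2} \}$: either ``increment $\kappa$ and go to $j$'', or ``if $\kappa = 0$ go to $k$, otherwise decrement $\kappa$ and go to $j$''. The machine starts with both counters at zero. It \emph{loops} if its run is infinite but visits only finitely many configurations.

  These machines simulate Turing machines~\cite{Minsky}, so their halting problem is $\Sigma^{0}_{1}$-complete. Moreover, no decidable set contains all halting machines and no looping ones. (Fix two disjoint, recursively inseparable, recursively enumerable sets. Given a number, let the machine enumerate both, halt if the number appears in the first, and enter a trivial cycle if it appears in the second.)

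  The next lemma combines two known ideas: simulating counters by rewriting one letter at a time subject to tests on the context (compare~\cite{EK}), and carrying out tests on side branches of a computation~\cite{LMSS}.

\begin{lemma} \label{lemma: machines}
  From a two-counter machine one can compute a branching system which has a refutation if and only if the machine does not halt, and which has a finitary refutation if the machine loops.
\end{lemma}

\begin{proof}
  Let $\Sigma_{0}$ consist of $\kappa_{1}$, $\kappa_{2}$, a garbage letter $g$, the labels, and two letters $i'$ and $e_{i}$ for each non-halting label $i$. A \emph{guarded move} $x \to y$ allows the step from $wx$ to $wy$ whenever the support of $w$ satisfies a given guard. One move rewrites $\eps$ to the initial label, with the guard that $w$ is empty. For a non-halting label $i$, let $\pair{x}{y}$ be $\pair{\eps}{\kappa}$ if its instruction is an increment and $\pair{\kappa}{g}$ otherwise, and add the moves
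\begin{align*}
  x & \to e_{i} \text{ if $w$ contains $i$ but not $e_{i}$,} & i & \to i' \text{ if $w$ contains $e_{i}$,} \\
  e_{i} & \to y \text{ if $w$ contains $i'$,} & i' & \to j \text{ if $w$ does not contain $e_{i}$.}
\end{align*}
  For an instruction of the second kind, also add $i \to k$ with the guard that $w$ contains neither $\kappa$ nor $e_{i}$. For a word $v$ over $\{ \kappa_{1}, \kappa_{2}, g \}$, these moves yield
\begin{align*}
  i x v \to i e_{i} v \to i' e_{i} v \to i' y v \to j y v,
\end{align*}
  as well as $iv \to kv$ when the tested counter does not occur in $v$. At each of these steps no other move applies. The words reachable from $\eps$ thus form a single sequence, which follows the run of the machine.

  Obtain $\Sigma$ from $\Sigma_{0}$ by adding two new \emph{markers} $\#_{r}$ and $\#'_{r}$ for each move $r$. For each move $r\colon x \to y$ take the rule $\pair{x}{\{ y, \#_{r}, \#'_{r} \}}$. Let $F$ consist of the subsets of $\Sigma_{0}$ which contain the halting label, and of the sets $U \cup \{ \#_{r} \}$ and $U \cup \{ \#'_{r} \}$ where $U \subseteq \Sigma_{0}$ satisfies the guard of $r$.

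  If the machine halts, a set $D$ satisfying (i) and (ii) contains the last word of the sequence. By backward induction it contains all of them, including $\eps$. Thus there is no refutation.

  Suppose that the machine does not halt. Let $Z$ be the set of words which differ from a reachable word at most in the number of occurrences of $g$. Then $Z$ is closed under steps, and the halting label does not occur in it. Let $D$ consist of the words over $\Sigma_{0}$ outside $Z$ and the words with support in $F$. It is disjoint from $Z$, so (i) and (iii) hold. To prove (ii), let $wy, w\#_{r}, w\#'_{r} \in D$ for a move $r\colon x \to y$. No word in $D$ contains two distinct markers, so $w$ contains no marker, and its support satisfies the guard of $r$. Thus $wx \to wy$ is a step. Since $wy \notin Z$, we get $wx \notin Z$ and $wx \in D$. Finally, if the machine loops, the exponents of letters other than $g$ in $Z$ are bounded, and any $n \geq 2$ exceeding the bound shows that $D$ is finitary.
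\end{proof}

  Now fix a branching system. We shall encode each rule $\pair{x}{Y}$ as an inequality $x \leq t \vee \bigvee Y$, where $t$ is a new letter, and place a product $w$ of letters between two negative elements $a$ and $b$. The element $a$ will record the support of $w$ from the left, while $b$ will detect an occurrence of $t$ from the right. Associativity makes both readings of $awb$ available at once.

  Let $\alg{P}$ be the lattice of those sets $X \subseteq \Sigma \cup \{ t, \eps \}$ for which $Y \cup \{ t \} \subseteq X$ implies $x \in X$ for each rule $\pair{x}{Y}$. It contains the empty set, which we call $m$, and all singletons, which we identify with their elements. Let $\alg{B}$ be the Boolean lattice of all families of subsets of $\Sigma$. We call its least element $s$, and we put $a \assign \{ \emptyset \}$ and $f \assign F$. Let $\alg{L}$ be the ordinal sum, from bottom to top, of the following four lattices, taken to be disjoint:
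\begin{align*}
  \{ \zero < z \}, \qquad \{ c < b, d < b \vee d \}, \qquad \alg{B}, \qquad \alg{P}.
\end{align*}
  The second summand is the four-element Boolean lattice. We point $\alg{L}$ by $\one \assign \eps \in \alg{P}$. Its negative cone is the distributive lattice $\down m \cup \{ \one \}$, so $\alg{L}$ is irreducible-pointed.

  Define order-preserving maps $\rho_{y}\colon \alg{L}_{-} \to \alg{L}$ for $y \in \Sigma \cup \{ t, b, c \}$ by $\rho_{y}(\one) \assign y$ and, for $u \leq m$ and $x \in \Sigma$, by $\rho_{c}(u) \assign z$ and
\begin{gather*}
  \rho_{x}(u) \assign \begin{cases} m & \text{if } u = m, \\ \set{U \cup \{ x \}}{U \in u} & \text{if } u \in \alg{B}, \\ s & \text{if } u < s, \end{cases} \\
  \rho_{t}(u) \assign \begin{cases} c & \text{if } u \leq s, \\ m & \text{otherwise,} \end{cases} \qquad\qquad
  \rho_{b}(u) \assign \begin{cases} z & \text{if } u \leq f, \\ c & \text{otherwise.} \end{cases}
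\end{gather*}
  Define one more order-preserving map $\sigma\colon \alg{L}_{-} \to \alg{L}$ by $\sigma(u) \assign \one$ if $u \geq a$, $\sigma(u) \assign d$ if $u \leq z$, and $\sigma(u) \assign m$ otherwise. Let $\overline{\rho}$ list the maps $\rho_{y}$ and $\sigma$.

\begin{lemma} \label{lemma: sound}
  If $\Lrho$ is a subreduct of a RL, then the system has a refutation.
\end{lemma}

\begin{proof}
  Work in a RL of which $\Lrho$ is a pointed sublattice. By Lemma~\ref{lemma: forcing} and (\ref{eq: bound}), for $x \in \Sigma$ and $U \subseteq \Sigma$
\begin{align*}
  \{ U \} \cdot x & \leq \{ U \cup \{ x \} \}, & xs & \leq s, & ts & \leq c, & fb & \leq z, & mc & \leq z.
\end{align*}
  Hence if $w$ is a (possibly empty) product of letters from $\Sigma$ and $U$ is the set of letters used, then $aw \leq \{ U \} \leq m$ and $wb \leq ws \leq s$.

  Let $D$ be the set of words over $\Sigma$ such that $awb \leq z$ for each product $w$ obtained by multiplying the letters of the word in some order. If the support of a word lies in $F$, then $awb \leq fb \leq z$. This proves (i).

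  For (ii), suppose that $vY \subseteq D$ for a word $v$ and a rule $\pair{x}{Y}$. Each ordering of $vx$ has the form $w_{1} x w_{2}$, where $w_{1} w_{2}$ is an ordering of $v$. Since $x \leq t \vee \bigvee Y$ in $\alg{L}$,
\begin{align*}
  a w_{1} x w_{2} b \leq (a w_{1}) t (w_{2} b) \vee \bigvee_{y \in Y} a w_{1} y w_{2} b \leq mts \vee z \leq mc \vee z = z.
\end{align*}
  Thus $vx \in D$. Finally, if $\eps \in D$, then $ab \leq z$. The compatibility of $\sigma$ would then give $b = \sigma(a) \cdot b \leq \sigma(z) = d$, which is false in $\alg{L}$.
\end{proof}

\begin{lemma} \label{lemma: complete}
  If the system has a (finitary) refutation $D$, then $\Lrho$ is a subreduct of a (finite) simple CRL.
\end{lemma}

\begin{proof}
  We build a CRL $\alg{A}$ to which Lemma~\ref{lemma: realizing} applies.

  \emph{The algebra.} Let $W$ be the monoid of words over $\Sigma \cup \{ t \}$. In the finitary case, let $W$ instead be its finite quotient by the relations $x^{n} = x^{n+1}$ for all letters $x$, with $n \geq 2$ as in the definition of a finitary refutation. In either case supports are well defined, a product of two non-empty words is neither empty nor a letter, and $D$ may be viewed as a subset of $W$ satisfying (i)--(iii). Let $T \subseteq W$ be the set of words containing $t$.

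  Call $X \subseteq W$ \emph{closed} if $w(Y \cup \{ t \}) \subseteq X$ implies $wx \in X$ for each rule $\pair{x}{Y}$ and each $w \in W$. By Fact~\ref{fact: nucleus} applied to the powerset of $W$, the closed sets form a complete CRL $\alg{S}$. The following sets are closed:
\begin{itemize}
\item each set disjoint from $T$, and in particular the unit $\{ \eps \}$,
\item each member of $\alg{P}$, since it can contain $wt$ only if $w = \eps$,
\item $T$ and $T \cup D$, because $\emptyset \neq Y \subseteq \Sigma$ and $D$ satisfies (ii),
\item $T \cup \{ \eps \}$ and $T \cup D \cup \{ \eps \}$, since $\eps$ never lies in $w(Y \cup \{ t \})$.
\end{itemize}
  The last set differs from $W$: there is a rule $\pair{\eps}{Y}$, and $Y \nsubseteq D$ by (ii) and (iii).

  Let $\alg{A}$ consist of a least element $\zero$ and the pairs $\pair{i}{X}$, where the \emph{degree} $i$ lies in $\{ 0, 2, 3, 4, 5 \}$ and $X$ is a non-empty closed set. Order the pairs by
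\begin{align*}
  \pair{i}{X} \leq \pair{j}{X'} \iff i > j, \text{ or } i = j \text{ and } X \subseteq X'.
\end{align*}
  This is a complete lattice. To join a non-empty set of pairs, keep those of least degree and join their second components in $\alg{S}$. Put $\pair{i}{X} \cdot \pair{j}{X'} \assign \pair{i+j}{X \cdot X'}$ if $i + j \leq 5$, with the product taken in $\alg{S}$, and let all other products be $\zero$. This is a commutative monoid with unit $\pair{0}{\{ \eps \}}$. Its product distributes over all joins, since that of $\alg{S}$ does and adding a fixed degree is strictly increasing. Thus $\alg{A}$ is a complete CRL, which is finite if $W$ is.

  \emph{The copy of $\alg{L}$.} For $u \in \alg{B}$ let $[u]$ be the set of words whose support belongs to $u$. Identify $\zero \in \alg{L}$ with $\zero \in \alg{A}$, each $X \neq m$ in $\alg{P}$ with $\pair{0}{X}$, each $u \neq s$ in $\alg{B}$ with $\pair{2}{[u]}$, and the remaining elements as follows:
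\begin{align*}
  m & = \pair{2}{W}, & b \vee d & = \pair{3}{T \cup D \cup \{ \eps \}}, & c & = \pair{3}{T}, \\
  s & = \pair{3}{W}, & b & = \pair{3}{T \cup \{ \eps \}}, & z & = \pair{5}{T \cup D}, \\
  & & d & = \pair{3}{T \cup D}.
\end{align*}
  This makes $\alg{L}$ a pointed sublattice of $\alg{A}$. Indeed, $\alg{P}$ is a principal ideal of $\alg{S}$, the map $u \mapsto [u]$ is a lattice embedding into $\alg{S}$, and $\eps \notin D \neq \emptyset$. Also, two pairs of degree $0$ with disjoint second components meet in $m$, and two such pairs of degree $2$ meet in $s$.

  Since there is no degree $1$, each $h < \one$ in $\alg{A}$ satisfies $h \leq m$. Moreover,
\begin{equation} \label{eq: m}
  m^{2} = \pair{4}{W} \leq c, \qquad mc = \pair{5}{T} \leq z, \qquad m^{3} = \zero.
\end{equation}

  \emph{Compatibility.} By Lemma~\ref{lemma: realizing} it remains to show that each map $\rho$ in $\overline{\rho}$ is compatible with $\alg{A}$. As $\alg{A}$ is commutative and $\rho$ is order-preserving, it suffices to show that $hu \leq v$ implies $h\rho(u) \leq \rho(v)$ for $h \leq m$ and $u, v \in \alg{L}_{-}$.

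  Consider $\rho_{y}$. If $u \leq m$, then $h\rho_{y}(u) \leq m \rho_{y}(m) \leq \rho_{y}(\zero) \leq \rho_{y}(v)$, where the middle inequality holds by (\ref{eq: m}). If $u = \one$, then $h \leq v$, so it suffices to check that $vy \leq \rho_{y}(v)$. This is trivial for $v = \one$. For $v \leq m$ it follows from these observations:
\begin{itemize}
\item for $x \in \Sigma$ we have $mx \leq m$, $sx \leq s$, and $[v] x \subseteq [\rho_{x}(v)]$ if $v \in \alg{B}$,
\item $mt \leq m$ and $st \leq c$,
\item $mb \leq c$, and $fb \leq z$ because $[f](T \cup \{ \eps \}) \subseteq T \cup D$ by (i),
\item $mc \leq z$.
\end{itemize}

  Now consider $\sigma$. If $v \nleq z$, then $h \sigma(u) \leq h \leq m \leq \sigma(v)$. If $u \ngeq a$, then $h\sigma(u) \leq m^{2} \leq d \leq \sigma(v)$. In the remaining case $ha \leq z$, where $a = \pair{2}{\{ \eps \}}$. Then either $h = \zero$, or $h$ has degree at least $4$, or $h = \pair{3}{X}$ with $X \subseteq T \cup D$. In each case $h\sigma(u) = h \leq d = \sigma(v)$.
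\end{proof}

\begin{theorem} \label{thm: undecidable}
  No decidable set of finite irreducible-pointed lattices contains all those which embed into a finite simple CRL and only those which embed into a RL. This remains true for pointed lattices with a distributive negative cone. Moreover, membership of finite pointed lattices in $\Sub \RL$ and in $\Sub \CRL$ is $\Pi^{0}_{1}$-complete.
\end{theorem}

\begin{proof}
  Given a two-counter machine, compute the system of Lemma~\ref{lemma: machines} and the finite pointed lattice $\Lrho$. It is irreducible-pointed and has a distributive negative cone. By Lemmas~\ref{lemma: sound} and~\ref{lemma: complete}, it embeds into no RL if the machine halts, into a simple CRL if the machine does not halt, and into a finite simple CRL if the machine loops. This proves the first two claims and $\Pi^{0}_{1}$-hardness. For the upper bound, a finite pointed lattice is a subreduct of a (C)RL if and only if its diagram is consistent with the finitely many axioms of (C)RLs.
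\end{proof}

\begin{corollary} \label{cor: undecidable}
  Let $\class{C}$ be any class of RLs which contains the finite simple CRLs, for example $\RL$ or $\CRL$. Then:
\begin{enumerate}[(i)]
\item It is undecidable whether a finite irreducible-pointed lattice lies in $\Sub \class{C}$.
\item $\Sub \class{C}$ is not finitely axiomatizable in first-order logic, even relative to the quasivariety of semi-irreducible-pointed lattices.
\item The set of quasi-equations in the signature $\{ \wedge, \vee, \one \}$ valid in $\class{C}$ is undecidable.
\end{enumerate}
\end{corollary}

\begin{proof}
  Claim (i) is immediate, and it implies (ii) because a first-order sentence can be evaluated in a finite structure. For (iii), assign to each pair of distinct elements of a finite pointed lattice the quasi-equation which derives their equality from the operation tables. If the lattice lies in $\Sub \class{C}$, all of these quasi-equations fail in $\class{C}$. If all of them fail in $\class{C}$, the lattice embeds into a product of members of $\class{C}$, which is a RL. A decision procedure would thus contradict Theorem~\ref{thm: undecidable}.
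\end{proof}

\begin{corollary}
  Some finite pointed lattice is a subreduct of a CRL but not of any finite RL.
\end{corollary}

\begin{proof}
  Otherwise a machine would fail to halt if and only if its lattice $\Lrho$ embeds into a finite RL, and non-halting would be recursively enumerable.
\end{proof}

  Two questions remain open. Theorem~\ref{thm: irreducible} covers only classes $\K$ which come from varieties of lattices, and we do not have a criterion for $\Sub \Var(\RL_{\K}) = \ISP(\Kip)$ which applies to every positive universal class. We also do not know whether Theorem~\ref{thm: undecidable} holds for finite modular pointed lattices.

\end{document}
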